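\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in, centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\adj}{adj}

\title[A short proof of localization]{A short proof of localization for magnetic quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of F.~Yang's theorem that the supercritical unitary almost Mathieu operator has Anderson localization, with an explicit sharp decay rate, for every Diophantine frequency and every non-resonant phase. One interpolation inequality for the transfer matrix, used twice, yields both the decay of the eigenfunctions and the value of the rate. The proof uses no Green's functions, Dirichlet determinants or continued fractions, and it does not rely on Avila's global theory.
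\end{abstract}

\maketitle

\section{Introduction}

A quantum walk \cite{ADZ} moves a particle on a lattice by alternating a local unitary coin with a shift. On $\Z$ such walks are closely tied to CMV matrices \cite{CGMV}, and much of their spectral theory has been developed through that connection. This paper concerns the unitary almost Mathieu operator (UAMO) of \cite{FOZ,CFO}, which describes a walk on $\Z^2$ in a homogeneous magnetic field.

Let $\delta_n^{\pm}$, $n\in\Z$, be the standard basis of $\ell^2(\Z)\otimes\C^2$. We label the coordinates of a vector either by $\Psi_n^\pm$ or by $\Psi_{2n}:=\Psi_n^+$, $\Psi_{2n+1}:=\Psi_n^-$. For $\lambda_1,\lambda_2\in[0,1]$ and $\omega,\theta\in\T=\R/\Z$, put $\lambda_j':=\sqrt{1-\lambda_j^2}$ and
\[
\alpha_n:=\lambda_2\sin(2\pi(\theta+n\omega)),\qquad
\rho_n:=\lambda_2\cos(2\pi(\theta+n\omega))+i\lambda_2',
\]
so that $\alpha_n^2+|\rho_n|^2=1$. The UAMO is the unitary operator $W:=SQ$, where
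\[
S\delta_n^{\pm}=\lambda_1\delta_{n\pm1}^{\pm}\pm\lambda_1'\delta_n^{\mp},\qquad
Q=\bigoplus_{n\in\Z}\begin{pmatrix}\rho_n&-\alpha_n\\ \alpha_n&\ol{\rho}_n\end{pmatrix}.
\]
Write $\|x\|_\T=\mathrm{dist}(x,\Z)$. The frequency $\omega$ is Diophantine if there are $\nu>0$ and $\tau>1$ with $\|n\omega\|_\T\ge\nu|n|^{-\tau}$ for all $n\neq0$. We prove the following theorem.

\begin{theorem}[Yang \cite{Yang}]\label{thm:main}
Let $0\le\lambda_1<\lambda_2\le1$, let $\omega$ be Diophantine, and suppose that
\begin{equation}\label{eq:theta}
\limsup_{|n|\to\infty}-\frac{\ln\|2\theta-\frac12+n\omega\|_\T}{|n|}=0.
\end{equation}
Then $W$ has pure point spectrum, and every eigenfunction $\Psi$ decays exponentially, with
\begin{equation}\label{eq:rate}
\lim_{|y|\to\infty}\frac{\ln(|\Psi_y|^2+|\Psi_{y+1}|^2)}{2|y|}=-\frac L2,\qquad
L:=\ln\frac{\lambda_2(1+\lambda_1')}{\lambda_1(1+\lambda_2')}.
\end{equation}
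\end{theorem}

\begin{remark}\label{rem:split}
Condition \eqref{eq:theta} admits the completely resonant phases $2\theta-\frac12\in\omega\Z+\Z$, and our proof covers them. Among them is one degenerate case in which \eqref{eq:rate} needs a proviso. If some $\rho_{n_0}$ vanishes, which requires $\lambda_2=1$, then $W$ is a direct sum of operators on $\{y\le 2n_0\}$ and $\{y>2n_0\}$. It then has eigenfunctions that vanish on a half-line, so \eqref{eq:rate} must be read on each of the two half-lines on which $\Psi\not\equiv0$.
\end{remark}

Localization for almost every $(\omega,\theta)$ is due to Cedzich, Fillman and Ong \cite{CFO}. Yang obtained Theorem \ref{thm:main} by adapting Jitomirskaya's proof \cite{Jit} for the almost Mathieu operator. The same scheme has since been applied to other walks \cite{CFLOZ,YLZ} and to weakly Liouville frequencies \cite{Yang2}, and \cite{CFLOZ} explains the underlying reflection symmetry by a gauge transformation. The proof in \cite{Yang} relates three cocycles to Dirichlet determinants and Green's functions. It shows that the determinants are even and large on average, and interpolates them at nodes adapted to the continued fraction of $\omega$. It then iterates the Poisson formula. It also imports Furman's uniform upper bound \cite{Furman} and the value of the Lyapunov exponent, which \cite{CFO} derives from Avila's global theory \cite{Avila}.

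Our proof rests on Lemma \ref{lem:key}. There we interpolate the whole $k$-step transfer matrix at one orbit segment and its mirror image, and we keep Hermite's remainder term. With $k+1$ points in the segment the remainder vanishes, and we obtain exponential decay. With slightly fewer than $k$ points, a generalized eigenfunction makes all the interpolated values small. Only the remainder is then left, and it shows that the rate is $L$. Working with the matrix also reduces the symmetry to a transposition and the required growth bounds to submultiplicativity. Beyond elementary analysis we use only the spectral theorem, Weyl's equidistribution theorem and the residue theorem.

Several ideas are borrowed. Combining reflection symmetry with interpolation, and excluding the boxes around the origin, is Jitomirskaya's idea \cite{Jit}; the symmetry and the degree count for the UAMO were found, for determinants, in \cite{Yang}. Placing the boxes off center to admit completely resonant phases goes back to \cite{JKS}. The bound \eqref{eq:Herman} is Herman's argument \cite{Herman}, used for this model in \cite{CFO,Yang}. Our computation of the rate is an elementary counterpart of the relation between Avila's acceleration \cite{Avila} and zeros of determinants established by Han and Schlag \cite{HS}.

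Section \ref{sec:prelim} sets up the transfer matrices and a few elementary estimates. The key lemma is proved in Section \ref{sec:key}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Preliminary}\label{sec:prelim}

If $\lambda_1=0$, then $W$ is a direct sum of $2\times2$ blocks with determinant $1$ and traces $-2\alpha_n$. A given number is an eigenvalue of at most two blocks. So the spectrum is pure point, all eigenfunctions are finitely supported, and both sides of \eqref{eq:rate} equal $-\infty$. From now on $\lambda_1>0$. Put
\[
L_+:=\ln\frac{\lambda_2(1+\lambda_1')}2,\quad
L_-:=\ln\frac{\lambda_1(1+\lambda_2')}2,\quad
q:=e^{2\pi i\omega},\quad
w_n:=e^{2\pi i(\theta-\frac14+n\omega)},
\]
so that $L=L_+-L_->0$.

We write $o(k)$ for a quantity whose absolute value is at most $\varepsilon k+C_\varepsilon$ for every $\varepsilon>0$. Thus an $o(N)$ with $N=O(k)$ is an $o(k)$. The constants may depend on the fixed operator and solution, but not on variable sites or points of the unit circle $\partial\D$. Our hypotheses give
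\begin{equation}\label{eq:arith}
|1-q^j|\ge4\nu|j|^{-\tau}\quad(j\ne0),\qquad\quad |1-w_0^2q^j|=e^{o(|j|)}.
\end{equation}
The second relation holds for all $j$ with at most one exception, at which $w_0^2q^j=1$.

Matrix norms are operator norms, and $\adj X$ is the adjugate of a $2\times 2$ matrix $X$. Note that $\|\adj X\|=\|X\|$.

\subsection{Generalized eigenfunctions}
A generalized eigenfunction is a nonzero, polynomially bounded solution of $W\Psi=z\Psi$ with $z\in\partial\D$. The next lemma is a form of Schnol's theorem, cf.\ \cite{DFLY}; we recall the standard proof.

\begin{lemma}\label{lem:Schnol}
If every generalized eigenfunction is in $\ell^2$, then $W$ has pure point spectrum.
\end{lemma}

\begin{proof}
Let $\mu_{xy}$ be the matrix entries of the spectral resolution of $W$. Fix $y$ and put $\Psi_x(z):=\frac{d\mu_{xy}}{d\mu_{yy}}(z)$. Since $W$ is banded, $W\Psi(z)=z\Psi(z)$ and $\Psi_y(z)=1$ for $\mu_{yy}$-a.e.\ $z$. Since $\int|\Psi_x|\,d\mu_{yy}\le1$, also $\sum_x(1+x^2)^{-1}|\Psi_x(z)|<\infty$ a.e. Hence $\mu_{yy}$ is carried by the countable set of eigenvalues.
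\end{proof}

\subsection{Trigonometric product}
In place of the product estimates of \cite{Jit,AJ}, we use a soft version that holds at every length.

\begin{lemma}\label{lem:prod}
Fix $t\in(0,1]$. For $\zeta\in\partial\D$, let $d_0\le d_1\le\dots\le d_{N-1}$ be the numbers $|1-tq^j\zeta|$, $0\le j<N$, in increasing order. Then $d_1d_2\cdots d_{N-1}=e^{o(N)}$, uniformly in $\zeta$.
\end{lemma}

\begin{proof}
Let $p\ge1$. Two of the indices $j$ that give $d_0,\dots,d_p$ differ by some $m$ with $0<m\le N/p$. Hence $2d_p\ge t|1-q^m|$, and $d_p\ge t\nu(p/N)^\tau$ by \eqref{eq:arith}. For $\delta>0$ it follows that
\[
0\le\frac1N\sum_{p=1}^{N-1}\bigl(\ln\max(d_p,\delta)-\ln d_p\bigr)
\le\int_0^\infty\ln^+\frac{\delta}{t\nu s^\tau}\,ds=\tau\Bigl(\frac\delta{t\nu}\Bigr)^{1/\tau}.
\]
The function $f_\delta(x):=\ln\max(|1-te^{2\pi ix}|,\delta)$ is continuous. So by Weyl's theorem the average $\frac1N\sum_{p\ge1}\ln\max(d_p,\delta)$ tends to $\int_\T f_\delta$, uniformly in $\zeta$. Now let $\delta\to0$ and use $\int_\T\ln|1-te^{2\pi ix}|\,dx=0$.
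\end{proof}

\subsection{Transfer matrices}
Fix $z\in\partial\D$ and a solution of $W\Psi=z\Psi$. The vector $\Phi:=Q\Psi=zS^*\Psi$ has coordinates
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_n^+&=\rho_n\Psi_n^+-\alpha_n\Psi_n^-=z(\lambda_1\Psi_{n+1}^++\lambda_1'\Psi_n^-),\\
\Phi_n^-&=\alpha_n\Psi_n^++\ol\rho_n\Psi_n^-=z(\lambda_1\Psi_{n-1}^--\lambda_1'\Psi_n^+).
\end{aligned}
\end{equation}
In the manner of Gesztesy and Zinchenko \cite{GZ}, put $u_n:=(\Psi_n^+,\Phi_n^-)^T$ and $v_n:=(\Phi_n^+,\Psi_n^-)^T$. Define
\[
K:=\begin{pmatrix}z^{-1}&-\lambda_1'\\-\lambda_1'&z\end{pmatrix},\qquad
C(w):=I-\frac{\lambda_2}2(w+w^{-1})\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Since $\frac{\lambda_2}2(w_n+w_n^{-1})=\alpha_n$, we have $\det C(w_n)=|\rho_n|^2$; also $\det K=\lambda_1^2$. Substituting \eqref{eq:Phi} gives
\begin{align*}
C(w_n)u_n&=\ol\rho_nv_n, & Kv_n&=\lambda_1u_{n+1},\\
\adj(C(w_n))v_n&=\rho_nu_n, & \adj(K)u_{n+1}&=\lambda_1v_n.
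\end{align*}
Let $A(w):=KC(w)$ and $A_k(w):=A(q^{k-1}w)\cdots A(qw)A(w)$. Then for $a\le b$ and $X=A_{b-a}(w_a)$,
\begin{equation}\label{eq:transfer}
\|Xu_a\|=|\det X|^{1/2}\|u_b\|,\qquad \|\adj(X)u_b\|=|\det X|^{1/2}\|u_a\|.
\end{equation}
The matrices $K$ and $C(w)=C(1/w)$ are symmetric. Transposing the product therefore gives the reflection symmetry
\begin{equation}\label{eq:reflect}
A_k(q^{1-k}/w)K=(A_k(w)K)^T.
\end{equation}

\subsection{The growth rate}
The numbers $\max_{\partial\D}\|A_k\|$ are submultiplicative in $k$, so
\begin{equation}\label{eq:Gamma}
\Gamma:=\lim_{k\to\infty}\frac1k\ln\max_{\partial\D}\|A_k\|=\inf_{k\ge1}\frac1k\ln\max_{\partial\D}\|A_k\|
\end{equation}
exists. We have
\begin{equation}\label{eq:B}
A(w)=K-(w+w^{-1})B,\qquad B:=\frac{\lambda_2}2\begin{pmatrix}-\lambda_1'&\ol z\\ z&-\lambda_1'\end{pmatrix},
\end{equation}
and $B$ is Hermitian with norm $e^{L_+}$. Thus $w^kA_k(w)$ is a polynomial whose value at $0$ has norm $\|B^k\|=e^{L_+k}$. By the maximum principle,
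\begin{equation}\label{eq:Herman}
\Gamma\ge L_+,\qquad\text{so}\qquad \ell:=\Gamma-L_-\ge L>0.
\end{equation}
For $w\in\partial\D$ and $t:=\lambda_2/(1+\lambda_2')$ we have $1\pm\lambda_2\operatorname{Re}w=\frac{1+\lambda_2'}2|1\pm tw|^2$, whence
\begin{equation}\label{eq:det}
|\det A(w)|^{1/2}=e^{L_-}|1-tw|\,|1+tw|.
\end{equation}
By \eqref{eq:Gamma} and Lemma \ref{lem:prod}, uniformly in $w\in\partial\D$,
\begin{equation}\label{eq:upper}
\|A_k(w)\|\le e^{\Gamma k+o(k)},\qquad |\det A_k(w)|^{1/2}\le e^{(\Gamma-\ell)k+o(k)}.
\end{equation}

\subsection{A three-point inequality}
The following lemma takes the place of the Poisson formula and Cramer's rule.

\begin{lemma}\label{lem:three}
For $a\le x\le b=a+k$,
\[
\|A_k(w_a)\|\,\|u_x\|\le e^{\Gamma k+o(k)}\bigl(e^{-\ell(x-a)}\|u_a\|+e^{-\ell(b-x)}\|u_b\|\bigr).
\]
\end{lemma}

\begin{proof}
Any $2\times2$ matrices $X,Y$ and any $u\in\C^2$ satisfy
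\[
\|XY\|\,\|u\|\le\|X\|\,\|\adj(Y)u\|+\|Xu\|\,\|Y\|.
\]
Indeed, after scaling and a unitary change of basis we may take $u=e_1$. Then $XY=(Xe_2)(e_2^TY)+(Xe_1)(e_1^TY)$ and $\|e_2^TY\|=\|\adj(Y)e_1\|$. Apply this to $X=A_{b-x}(w_x)$, $Y=A_{x-a}(w_a)$ and $u=u_x$, and use \eqref{eq:transfer} and \eqref{eq:upper}.
\end{proof}

\section{The key lemma}\label{sec:key}

Let $c:=e^{-L_+}\ge1$.

\begin{lemma}\label{lem:key}
Let $J$ be an interval of integers with $1\le |J|\le k+1$ elements, and let $\zeta\in\partial\D$ satisfy
\[
d:=\min_{j,j'\in J}|1-\zeta^2q^{j+j'+k-1}|>0.
\]
Then for every $R\ge2$,
\begin{equation}\label{eq:key}
e^{\Gamma k}\le e^{o(k)}\left(\frac1d\max_{j\in J}\|A_k(q^j\zeta)\|+e^{L_+k}\frac{(R+c)^{2k}}{(R-1)^{2|J|}}\right),
\end{equation}
where the $o(k)$ does not depend on $J$, $\zeta$ or $R$.
\end{lemma}

\begin{proof}
Take as nodes the points $q^j\zeta$, $j\in J$, and their mirror images $q^{1-k}/(q^j\zeta)$. They form two orbit segments of the rotation by $q$, at distance $d$ from each other. Let $\Omega(w):=\prod_\xi(w-\xi)$, the product running over these $2|J|$ nodes, and let $F(w):=w^kA_k(w)$. The residue theorem gives Hermite's interpolation formula
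\begin{equation}\label{eq:Hermite}
F(w)=\sum_\xi\frac{\Omega(w)}{(w-\xi)\,\Omega'(\xi)}F(\xi)+\frac{\Omega(w)}{2\pi i}\oint_{|s|=R}\frac{F(s)\,ds}{\Omega(s)(s-w)},\qquad w\in\partial\D.
\end{equation}
Apply Lemma \ref{lem:prod}, with $t=1$, to each of the two segments. For $w\in\partial\D$ and every node $\xi$ we get
\[
|\Omega(w)|\le e^{o(k)},\qquad \Bigl|\frac{\Omega(w)}{w-\xi}\Bigr|\le e^{o(k)},\qquad |\Omega'(\xi)|\ge d\,e^{-o(k)}.
\]
For the last bound, note that the smallest factor from the segment containing $\xi$ is the one omitted in $\Omega'(\xi)$, while the smallest factor from the other segment is at least $d$.

By \eqref{eq:reflect}, $\|F(\xi)\|\le\|K\|\,\|K^{-1}\|\max_{j\in J}\|A_k(q^j\zeta)\|$ at every node. On $|s|=R$ we have $|\Omega(s)|\ge(R-1)^{2|J|}$, and by \eqref{eq:B} and $\|K\|\le2$,
\[
\|F(s)\|\le\bigl(2R+(R^2+1)e^{L_+}\bigr)^k\le e^{L_+k}(R+c)^{2k}.
\]
Insert these bounds into \eqref{eq:Hermite}, and recall from \eqref{eq:Gamma} that $\max_{\partial\D}\|F\|\ge e^{\Gamma k}$.
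\end{proof}

\section{Anderson localization: Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\Psi$ be a generalized eigenfunction, so that $\|u_n\|\le e^{o(|n|)}$. By \eqref{eq:Phi},
\begin{equation}\label{eq:uPsi}
u_n=\begin{pmatrix}1&0\\-z\lambda_1'&z\lambda_1\end{pmatrix}\begin{pmatrix}\Psi_{2n}\\ \Psi_{2n-1}\end{pmatrix}
=\begin{pmatrix}1&0\\ \alpha_n&\ol\rho_n\end{pmatrix}\begin{pmatrix}\Psi_{2n}\\ \Psi_{2n+1}\end{pmatrix}.
\end{equation}
The first matrix is invertible, so some $u_n$ is nonzero. Replacing $\theta$ by $\theta+n\omega$ preserves \eqref{eq:theta}, so we may assume $u_0\ne0$.

\subsection{Exponential decay}

\begin{lemma}\label{lem:decay}
$\|u_n\|\le e^{-\ell|n|+o(|n|)}$.
\end{lemma}

\begin{proof}
Let $n>0$ be large. Apply Lemma \ref{lem:key} with
\[
h:=\lfloor n/6\rfloor,\qquad k=8h,\qquad J=[-3h,5h],\qquad \zeta=w_0.
\]
The exponents $j+j'+k-1$ lie in $[2h-1,18h-1]$, so $d=e^{o(n)}$ by \eqref{eq:arith}. Since $|J|=k+1$, the last term of \eqref{eq:key} tends to $0$ as $R\to\infty$. Hence $\|A_k(w_a)\|\ge e^{\Gamma k-o(n)}$ for some $a\in J$. With $b:=a+k$, Lemma \ref{lem:three} gives
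\begin{equation}\label{eq:box}
\|u_x\|\le e^{o(n)}\bigl(e^{-\ell(x-a)}\|u_a\|+e^{-\ell(b-x)}\|u_b\|\bigr),\qquad a\le x\le b.
\end{equation}
Note that $b\ge5h$. If $a\le-h$, then \eqref{eq:box} gives $\|u_0\|\le e^{-\ell h+o(n)}$, which is false for large $n$. So $-h<a\le5h$, and therefore $n-a\ge h$ and $b-n\ge h-5$.

Let $\kappa:=\liminf_{n\to+\infty}(-\frac1n\ln\|u_n\|)\ge0$, and suppose that $\kappa<\ell$. We have $\|u_j\|\le e^{-\kappa j+o(|j|)}$ for all $j\in\Z$; for $j<0$ this follows from the polynomial bound. So \eqref{eq:box} at $x=n$ yields, for all large $n$,
\[
\|u_n\|\le e^{-\kappa n+o(n)}\bigl(e^{-(\ell-\kappa)(n-a)}+e^{-(\ell+\kappa)(b-n)}\bigr)\le e^{-\kappa n-(\ell-\kappa)n/6+o(n)}.
\]
This contradicts the definition of $\kappa$. Hence $\kappa\ge\ell$.

For $u_{-n}$, use the reflected boxes $[-b,-a]$, that is, $J=[-13h,-5h]$. The exponents then lie in $[-18h-1,-2h-1]$, and the argument is the same.
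\end{proof}

Together with \eqref{eq:Herman}, \eqref{eq:uPsi} and Lemma \ref{lem:Schnol}, this proves that $W$ has pure point spectrum with exponentially decaying eigenfunctions. It remains to prove \eqref{eq:rate}.

\subsection{The value of the rate}

\begin{lemma}\label{lem:value}
$\Gamma=L_+$, that is, $\ell=L$.
\end{lemma}

\begin{proof}
Fix an integer $M\ge2$. For large $m$, put
\[
k=Mm,\qquad J=[m-k,0],\qquad \eta:=e^{-\ell m/4}.
\]
For this $J$, the number $d$ in Lemma \ref{lem:key} equals $\min_{|j|\le k-m}|1-\zeta^2q^{m-1+j}|$. We claim that for infinitely many $m$ there is $\zeta\in\partial\D$ with
\begin{equation}\label{eq:claim}
d\ge\eta,\qquad \|A_m(\zeta)\|\le\eta^2e^{\Gamma m+o(m)}.
\end{equation}
Assume this for the moment. Each product $A_k(q^j\zeta)$, $j\in J$, contains the block $A_m(\zeta)$, so by \eqref{eq:upper} its norm is at most $\eta^2e^{\Gamma k+o(k)}$. The first term on the right of \eqref{eq:key} is then at most $\eta\, e^{\Gamma k+o(k)}$, which is exponentially smaller than the left side. Letting $m\to\infty$ in \eqref{eq:key}, we obtain
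\[
\Gamma\le L_++2\ln(R+c)-2\Bigl(1-\frac1M\Bigr)\ln(R-1).
\]
Let $M\to\infty$ and then $R\to\infty$. This gives $\Gamma\le L_+$, and \eqref{eq:Herman} gives equality.

To prove the claim, apply Lemma \ref{lem:three} at $x=0$. It shows that
\begin{equation}\label{eq:small}
\|A_m(w_a)\|\le\eta^2e^{\Gamma m+o(m)}\qquad\text{whenever } a=-m/2+O(1).
\end{equation}
If $w_0^2q^j\ne1$ for all $j$, take $\zeta=w_a$ with $a=-\lfloor m/2\rfloor$. Then $d=e^{o(m)}$ by \eqref{eq:arith}, and \eqref{eq:claim} holds for large $m$.

Suppose instead that $w_0^2q^{j_0}=1$. Take $m=j_0+1-2a$ with $a\to-\infty$, so that $w_a^2q^{m-1}=1$, and put $\zeta=w_ae^{i\eta}$. By the first part of \eqref{eq:arith}, for large $m$,
\[
d=\min_{|j|\le k-m}|1-e^{2i\eta}q^j|\ge\min(2\sin\eta,\ 4\nu k^{-\tau}-2\eta)\ge\eta.
\]
The function $G(s):=A_m(w_ae^{is})K$ is a trigonometric polynomial of degree at most $m$. By \eqref{eq:upper} its Fourier coefficients, and hence $G''$, are bounded by $e^{\Gamma m+o(m)}$. By \eqref{eq:reflect}, $G(-s)=G(s)^T$. So the symmetric part of $G(\eta)$ is $H:=\frac12(G(\eta)+G(-\eta))$, and Taylor's formula and \eqref{eq:small} give
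\[
\|H\|\le\|G(0)\|+\eta^2\max_{\R}\|G''\|\le\eta^2e^{\Gamma m+o(m)}.
\]
The antisymmetric part of $G(\eta)$ has off-diagonal entries $\pm g$, where $g^2=\det G(\eta)-\det H$. Therefore
\[
\|G(\eta)\|\le\|H\|+|g|\le2\|H\|+|\det G(\eta)|^{1/2}.
\]
The last term is at most $\eta^4e^{\Gamma m+o(m)}$ by \eqref{eq:upper}. Since $A_m(\zeta)=G(\eta)K^{-1}$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{Sharp asymptotics}
We have $1\ge|\rho_n|\ge\frac{\lambda_2}2|1-w_0^2q^{2n}|$. So by \eqref{eq:arith}, at most one $\rho_n$ vanishes, and the others satisfy $|\rho_n|=e^{o(|n|)}$. By \eqref{eq:det}, also $|1\pm tw_n|\ge\lambda_1|\rho_n|/2$.

Consider intervals $[a,b]$ with one endpoint fixed and $k=b-a\to\infty$, such that $\rho_n\ne0$ for $a\le n<b$. Lemma \ref{lem:prod} and \eqref{eq:det} now give $|\det A_k(w_a)|^{1/2}=e^{L_-k+o(k)}$. Then \eqref{eq:transfer}, \eqref{eq:upper} and Lemma \ref{lem:value} give
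\[
\|u_b\|\ge e^{-Lk-o(k)}\|u_a\|,\qquad \|u_a\|\ge e^{-Lk-o(k)}\|u_b\|.
\]
If no $\rho_n$ vanishes, take $0$ as the fixed endpoint. With Lemmas \ref{lem:decay} and \ref{lem:value} we conclude that
\begin{equation}\label{eq:urate}
\|u_n\|=e^{-L|n|+o(|n|)}.
\end{equation}
If $\rho_{n_0}=0$, take $a=n_0+1$ or $b=n_0$ as the fixed endpoint. If $u$ vanishes there, then by \eqref{eq:transfer} and \eqref{eq:uPsi}, $\Psi$ vanishes on the corresponding half-line of Remark \ref{rem:split}. Otherwise \eqref{eq:urate} holds on that side.

Finally, the two matrices in \eqref{eq:uPsi} are bounded, and their determinants have modulus $e^{o(|n|)}$ for large $|n|$. Hence for both $y=2n-1$ and $y=2n$,
\[
|\Psi_y|^2+|\Psi_{y+1}|^2=e^{o(|n|)}\|u_n\|^2=e^{-L|y|+o(|y|)}.
\]
This is \eqref{eq:rate}, and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
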